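\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CN}{\mathcal N}\newcommand{\CM}{\mathcal M}\newcommand{\CI}{\mathcal I}
\newcommand{\CD}{\mathcal D}\newcommand{\CE}{\mathcal E}\newcommand{\CL}{\mathcal L}
\newcommand{\CT}{\mathcal T}\newcommand{\CP}{\mathcal P}\newcommand{\CS}{\mathcal S}
\newcommand{\Sing}{\widehat{\mathfrak S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[Optimal strong approximation for ternary forms]{Optimal strong approximation in almost all classes for indefinite ternary quadratic forms}
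\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an indefinite integral ternary quadratic form. We count solutions of $F(x)=m$ of height $B$ in residue classes modulo $L$. On average over the classes we obtain, unconditionally, an asymptotic formula with a power saving whenever $L\leqslant B^{1/2-\theta}$ and $0<|m|\leqslant B^{2-\theta}$. Neither exponent can be increased. It follows that, under the natural solubility and coprimality conditions, almost every class lifts to a solution of height $(L^2+|m|^{1/2})^{1+\eps}$. When $-m\Delta_F$ is a square, the rational lines on the quadric change the main term: for a typical class the known factor $\log B$ becomes $\log(B/L)$. For isotropic $F$ and fixed $m$ we also lift every class at height $L^{7/2+\eps}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a non-degenerate indefinite integral quadratic form $F$ in three variables, and let $\Delta_F$ be the determinant of its symmetric matrix. For an integer $m\neq0$, let $W_m\subset\mathbb A^3_\Z$ be the surface $F=m$. We call $W_m$ \emph{split} if $-m\Delta_F$ is a rational square. Strong approximation on $W_m$ is governed by the Brauer--Manin obstruction \cite{CTX}. Its quantitative form asks how large $B$ must be before the integral points of height $B$ are spread as expected over the classes modulo $L$.

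There is an obvious limit. The number of integral points of height at most $B$ is $O(B^{1+\eps})$, and it is zero unless $|m|\ll B^2$. The number of classes is about $L^2$. So, up to a factor $B^\eps$, one needs
\begin{equation}\label{eq:R}
R:=\frac{B}{L^2+|m|^{1/2}}
\end{equation}
to be large. Huang \cite{Huang} came arbitrarily close to this limit in the $m$-aspect, for split $W_m$ and fixed $L$. We do so in $m$ and $L$ together, for every $W_m$ and almost all classes.

\subsection*{Principal results}
Let $w$ be a smooth real function with compact support in $\R^3\setminus\{0\}$. For $\lambda\in W_m(\Z/L\Z)$ put
$$\CN(\lambda):=\sum_{\substack{x\in W_m(\Z)\\ x\equiv\lambda\bmod L}}w\Big(\frac xB\Big).$$
Let $\mu_m$ and $\mu_{m,p}$ be the real and $p$-adic Leray measures on $W_m$, given by the form $\mathrm dx_1\mathrm dx_2\mathrm dx_3/\mathrm dF$. Let $U_\lambda=\prod_pU_{\lambda,p}$ be the set of points of $W_m(\widehat\Z)$ reducing to $\lambda$.

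Suppose first that $W_m$ is not split, and let $\chi$ be the character of $\Q(\sqrt{-m\Delta_F})$. The Tamagawa measure is $\tau=L(1,\chi)\,\mu_m\times\prod_p(1-\chi(p)/p)\mu_{m,p}$. Following Borovoi and Rudnick \cite{BR}, let $\delta$ equal $2$ on the adelic orbits of $\mathrm{Spin}_F$ that contain a rational point, and $0$ on the others. The expected value of $\CN(\lambda)$ is
$$\CM(\lambda):=\int_{W_m(\R)\times U_\lambda}w\Big(\frac{x_\infty}B\Big)\delta(x)\dd\tau(x).$$

\begin{theorem}\label{thm:nonsplit}
If $W_m$ is not split and $R\geqslant1$, then
$$\sum_{\lambda\in W_m(\Z/L\Z)}\big|\CN(\lambda)-\CM(\lambda)\big|^2\ll\frac{B^{2+\eps}}{L^2}\,R^{-25/32}.$$
\end{theorem}

In the split case we use the constants of \cite{Huang}, namely
$$\CI(w):=\int_{F=0}w\dd\mu_0,\qquad \Sing(\lambda):=\prod_p\Big(1-\frac1p\Big)\mu_{m,p}(U_{\lambda,p}).$$

\begin{theorem}\label{thm:split}
If $W_m$ is split, there are real numbers $\mathfrak a(\lambda)$, independent of $B$, such that
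$$\sum_{\lambda\in W_m(\Z/L\Z)}\big|\CN(\lambda)-\CI(w)\Sing(\lambda)B\log B-\mathfrak a(\lambda)B\big|\ll B^{1+\eps}R^{-1/4}$$
as soon as $R$ exceeds a constant depending on $F$.
\end{theorem}

The implied constants depend only on $F$, $w$ and $\eps$. There is no condition on the prime factors of $m$ or $L$. For a typical class these theorems give the following, where $\Omega:=8|\Delta_F|$.

\begin{corollary}\label{cor:typical}
Fix $\theta>0$, and suppose that $w\geqslant0$ does not vanish identically on either half of the cone $F=0$. Let $B\to\infty$, and let $m$ and $L$ vary so that $R\geqslant B^\theta$, $\gcd(L,m\Omega)=1$, and $F$ represents $m$ primitively. Then for all but a proportion $o(1)$ of the classes $\lambda\in W_m(\Z/L\Z)$ we have $\CN(\lambda)>0$ and
$$\CN(\lambda)\sim\begin{cases}\CM(\lambda)&\text{if $W_m$ is not split},\\[2pt] \CI(w)\Sing(\lambda)\,B\log(B/L)&\text{if $W_m$ is split}.\end{cases}$$
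\end{corollary}

So almost every class contains a solution of height at most $(L^2+|m|^{1/2})^{1+\eps}$, which is optimal apart from $\eps$. In the split case the leading term found in \cite{Huang} for fixed $L$ does not persist once $L$ is a power of $B$. It then overestimates almost every class, by a factor which approaches $2$ as $L$ approaches $B^{1/2}$. The missing points lie on lines of small height, and these meet few classes.

For fixed $m$, Theorem \ref{thm:nonsplit} controls \emph{every} class when $B\geqslant L^{114/25+\eps}$. Under Selberg's eigenvalue conjecture the exponent $25/32$ becomes $1$, and this range becomes $B\geqslant L^{4+\eps}$. For isotropic forms we can produce a point well below that height.

\begin{theorem}\label{thm:every}
Suppose that $F$ is isotropic over $\Q$ and $W_m(\Z)\neq\emptyset$. If $\gcd(L,m\Omega)=1$, every $\lambda\in W_m(\Z/L\Z)$ lifts to a point $x\in W_m(\Z)$ with $|x|\ll_mL^{7/2+\eps}$.
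\end{theorem}

\subsection*{Brief history}
For fixed $m$ and $L$, the non-split case goes back to \cite{DRS,EM,BR}; see \cite{Bor} for an account devoted to ternary forms. Versions with polynomial dependence on $L$, still for fixed $m$, appear in \cite{LS,GN,CHZ}. In the split case the order $B\log B$ is due to Oh and Shah \cite{OS}. Secondary terms with a power saving were obtained by Kelmer and Kontorovich \cite{KK,KK2}, and over number fields by Zhang \cite{Zhang}. Huang \cite{Huang} allows $|m|\ll B^{2-\theta}$ and a fixed congruence condition. He saves a power of $\log B$, and his secondary term requires $m$ to have boundedly many prime factors.

Optimal results in the $L$-aspect are known for other varieties. Sardari \cite{Sardari} treats affine quadrics in at least five variables, and Huang, Schindler and Shute \cite{HSS} treat projective quadrics. The model for Corollary \ref{cor:typical} is Sarnak's theorem \cite{Sarnak} that almost every element of $\mathrm{SL}_2(\Z/L\Z)$ has a lift of size $L^{3/2+\eps}$; see \cite{GK,KL} for extensions. Almost-everywhere equidistribution in Linnik's problem, where $|m|\asymp B^2$, is studied in \cite{EMV,HR}.

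\subsection*{Methods and further comments}
We bound the number of congruent pairs of solutions at the critical height $L^2+|m|^{1/2}$, and pass to height $B$ by a spectral gap. This plan is that of Sarnak and Xue \cite{SX} and of \cite{Sarnak}. The bound for pairs is a form of Linnik's basic lemma, as in \cite{EMV,ELMV}. Grimmelt and Merikoski \cite{GM1,GM2} combine similar bounds with the spectral theory of $\Gamma_0(q)$ in their work on quadratic polynomials.

Here we need the pair bound uniformly in $m$ and $L$, and an exact identity linking the two heights. For split $W_m$ the plan fails as it stands, because the automorphic function involved is not even integrable. We remove the lines that carry many points of one class, count those points directly, and show that the rest obey the optimal pair bound. No Eisenstein series need to be regularised.

Two problems remain open in this paper. We save nothing when $|m|\asymp B^2$, so definite forms are not covered. And we do not reach the exponent $2$ for every class, except in the example at the end of the Appendix.

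\subsection*{Notation and conventions}
The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $F,w,\eps$. Let $G\cong\mathrm{PSL}_2(\R)$ be the identity component of $\mathrm{SO}_F(\R)$. Let $\Gamma\subset G$ be the image of the norm-one group of a fixed order in the even Clifford algebra of $F$, chosen so that $\Gamma$ preserves $\Z^3$. It has finite index in $\mathrm{SO}_F(\Z)$. For $F=b^2-4ac$ we take $\Gamma=\mathrm{PSL}_2(\Z)$. We give $\Gamma\backslash G$ volume $1$.

\section{Pairs of congruent solutions}

We first record that, uniformly in $m$,
\begin{equation}\label{eq:trivial}
\#\{x\in W_m(\Z):|x|\leqslant B\}\ll B^{1+\eps}\qquad(B\geqslant1).
\end{equation}
To see this, diagonalise $F$ over $\Q$ and fix one variable. The remaining binary equation has $O(B^\eps)$ solutions, except for at most two values of that variable, where it has $O(B)$.

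\subsection{Real coordinates}
After changing the signs of $F$ and $m$ if necessary, there are real linear coordinates in which $F=b^2-4ac$. Given $x\neq0$, they can be chosen with $a(x)\neq0$. By a partition of unity, we may therefore assume in proving Theorems \ref{thm:nonsplit} and \ref{thm:split} that
\begin{equation}\label{eq:chart}
C^{-1}\leqslant|a|\leqslant C,\qquad|s|\leqslant C\qquad\text{on the support of }w,
\end{equation}
where $s:=b/2a$ and $C\geqslant1$ is fixed. On $W_m(\R)\cap\{a\neq0\}$ we have $c=as^2-m/4a$, and $\mu_m$ is a fixed multiple of $\mathrm da\dd s$. For $X\geqslant|m|^{1/2}$ put
$$\CD(X):=\{x\in W_m(\R):C^{-1}X\leqslant|a|\leqslant CX,\ |s|\leqslant C\}.$$
Then $|x|\asymp X$ on $\CD(X)$, and $\mu_m(\CD(X))\ll X$.

Let $x,y\in W_m(\R)$ and $t=F(x-y)$. The binary form $F(T_1x+T_2y)$ has discriminant $t(t-4m)$. We call the pair \emph{degenerate} if this vanishes. Since $F(x+y)=4m-t$, a degenerate pair satisfies
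\begin{equation}\label{eq:degenerate}
y=\pm x+z,\qquad F(z)=0,\qquad z\in x^\perp.
\end{equation}
If $x,y$ are rational and $W_m$ is not split, then $x^\perp$ is anisotropic over $\Q$, so $z=0$.

\subsection{Non-degenerate pairs}
We use the following bound of Venkov and Pall. A proof for a general ternary form is in \cite[\S3 and Appendix A]{ELMV}.

\begin{lemma}\label{le:VP}
Let $q$ be a non-degenerate integral binary quadratic form with coefficients of size at most $A$, and let $f^2$ be the largest square dividing all three of them. The isometric embeddings $(\Z^2,q)\to(\Z^3,F)$ fall into $O(fA^\eps)$ orbits under $\mathrm{SO}_F(\Z)$.
\end{lemma}

\begin{lemma}\label{le:volume}
Let $X\geqslant|m|^{1/2}$, and let $(x,y)$ be a non-degenerate pair in $W_m(\Z)$ with $t=F(x-y)$. The set of $g\in G$ with $g^{-1}x,g^{-1}y\in\CD(X)$ is empty unless $|t|\ll X^2$, and it has measure $O(X^{1+\eps}|t|^{-1/2})$.
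\end{lemma}

\begin{proof}
The first claim is clear. For the second, consider the Leray measures on the fibres of the Gram map $(x,y)\mapsto(F(x),F(y),F(x-y))$ from $\R^6$ to $\R^3$. The group $G$ acts freely on pairs spanning a non-degenerate plane, and its orbits are open in the fibres. So on each orbit the Leray measure is a multiple of Haar measure. A change of basis $A\in\mathrm{GL}_2(\R)$ of the plane multiplies Lebesgue measure by $|\det A|^3$ on both $\R^6$ and $\R^3$. Hence the multiple depends only on the $G$-orbit of the plane, and there are two such orbits.

It is therefore enough to bound the Leray measure of the fibre inside $\CD(X)^2$. In coordinates $(a,s)$ and $(a',s')$,
$$t=4aa'(s-s')^2-\frac{m(a-a')^2}{aa'},\qquad\Big|\frac{\partial t}{\partial s'}\Big|=4\,\big|taa'+m(a-a')^2\big|^{1/2}.$$
On writing $a'=za$, the measure is
$$\ll X\int_{C^{-2}\leqslant|z|\leqslant C^2}\big|tz+m(1-z)^2\big|^{-1/2}\dd z.$$
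If $|t/m|$ is large in terms of $C$, the integrand is $O(|t|^{-1/2})$. Otherwise we use that the two complex roots of the quadratic are at distance $|t(t-4m)|^{1/2}/|m|\geqslant1/|m|$. The integral is then $\ll|m|^{-1/2}\log(2|m|)\ll X^\eps|t|^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:pairs}
Let $X\geqslant|m|^{1/2}$ and $L\geqslant1$. Let $\CP(g)$ be the number of non-degenerate pairs $(x,y)$ in $W_m(\Z)\cap g\CD(X)$ with $x\equiv y\bmod L$. Then
$$\int_{\Gamma\backslash G}\CP(g)\dd g\ll\frac{X^{2+\eps}}{L^2}.$$
\end{proposition}

\begin{proof}
Write $y=x+Lu$ and $k=F(u)$, so that $t=L^2k$ and $0<|k|\ll X^2/L^2$. The equation $F(y)=F(x)$ gives
$$F(T_1x+T_2u)=mT_1^2-LkT_1T_2+kT_2^2.$$
We apply Lemma \ref{le:VP} to $(x,u)$ rather than $(x,y)$, which avoids any loss from $\gcd(L,m)$. For given $k$, the number of $\Gamma$-orbits of pairs is $\ll X^\eps\sum_{f^2\mid\gcd(m,k)}f$. Unfolding each orbit and using Lemma \ref{le:volume}, we bound the integral by
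$$X^\eps\sum_{f^2\mid m}f\sum_{\substack{0<|k|\ll X^2/L^2\\ f^2\mid k}}\frac{X}{L|k|^{1/2}}\ll\frac{X^{2+\eps}}{L^2}\sum_{f^2\mid m}\frac1f\ll\frac{X^{2+\eps}}{L^2}.\qedhere$$
\end{proof}

\section{Lines on split quadrics}\label{se:lines}

\subsection{Reduction to the discriminant form}
Put $F_0(a,b,c):=b^2-4ac$ on $\Z^3$.

\begin{lemma}\label{le:model}
If $F$ is isotropic over $\Q$, there are a linear injection $\iota:\Z^3\to\Z^3$ and integers $c_F\neq0$ and $M\geqslant1$, composed of primes dividing $\Omega$, such that $F_0\circ\iota=c_FF$ and $M\Z^3\subset\iota\Z^3$. The surface $W_m$ is split if and only if $c_Fm$ is a square.
\end{lemma}

\begin{proof}
Over $\Z[1/\Omega]$ the form $F$ is unimodular and has a primitive zero, so it splits off a hyperbolic plane. Thus it is equivalent to a unit times $F_0$. Clear denominators, and compare determinants for the last claim.
\end{proof}

If $W_m$ is split, then $F$ is isotropic. The sets $\iota(\lambda+L\Z^3)$ are pairwise disjoint, and each is a union of classes modulo $ML$. The Leray forms of $F$ and $F_0$ differ by a rational factor, so by the product formula $\CI(w)\Sing(\lambda)$ is the sum of the corresponding constants for those classes. Since $R$ changes by a bounded factor, it suffices to prove Theorem \ref{thm:split} for $F_0$.

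For the rest of this section let $F=F_0$ and $m=N^2$, with $1\leqslant N\leqslant B$. At each non-zero point one of $a$, $c$, $a+b+c$ is non-zero, and these linear forms are $\Gamma$-equivalent. So \eqref{eq:chart} can be arranged in the standard coordinates.

\subsection{The two rulings}
View $(a,b,c)$ as $aT_1^2+bT_1T_2+cT_2^2$, and $v=(v_1,v_2)$ as $v_1T_1+v_2T_2$. Then $F(vu)=\det(v,u)^2$. By Gauss's lemma, for each sign every $x\in W_m(\Z)$ has a factorisation
\begin{equation}\label{eq:factor}
x=v_\pm u_\pm,\qquad v_\pm,u_\pm\in\Z^2,\quad v_\pm\text{ primitive},\quad\det(v_\pm,u_\pm)=\pm N,
\end{equation}
unique up to negating both factors. Fixing $v_\pm$ gives a line on $W_m$ with primitive direction $e_\pm(x):=v_\pm^2$. The vectors $e_\pm(x)$ span the two isotropic lines of $x^\perp$. For $g\in G$ with $a(g^{-1}x)\neq0$ put
$$r_\pm(g,x):=\Big|\frac{a(g^{-1}e_\pm(x))}{a(g^{-1}x)}\Big|.$$
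Since $x=\pm\gcd(x)\,v_+v_-$, we have
\begin{equation}\label{eq:product}
r_+(g,x)\,r_-(g,x)=\gcd(x)^{-2}.
\end{equation}

For $\xi=[v]\in\PP_L:=\PP^1(\Z/L\Z)$ let
$$\ell^\pm_\xi:=\{vu:u\in(\Z/L\Z)^2,\ \det(v,u)\equiv\pm N\bmod L\}.$$
This set has $L$ elements. It is the reduction of the integral line attached to any primitive $v$ in the class $\xi$. In particular
\begin{equation}\label{eq:classes}
\text{at most $L\,\#\PP_L\ll L^{2+\eps}$ classes contain an integral point.}
\end{equation}

The factorisation \eqref{eq:factor} also holds over $\Z_p$. For $v=(1,z)$ and $u=(j,jz\pm N)$, the Leray form is $\pm\frac12\mathrm dj\wedge\mathrm dz$, and the chart $v=(z,1)$ is symmetric. So $\mu_{m,p}$ has mass $|2|_p^{-1}(1+1/p)$ on $W_m(\Z_p)$, and is uniform in $[v]$ and along each line. For either sign we obtain
\begin{equation}\label{eq:sing}
\Sing(\lambda)=\frac{12}{\pi^2}\cdot\frac{\#\{\xi:\lambda\in\ell_\xi^\pm\}}{L\,\#\PP_L}.
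\end{equation}

\subsection{Points on lines of small height}
Fix a smooth $\eta:(0,\infty)\to[0,1]$ equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. For $Y>0$ define
$$\CT(\lambda;Y):=\sum_\pm\sum_{\substack{x\in W_m(\Z)\\x\equiv\lambda\bmod L}}w\Big(\frac xB\Big)\eta\Big(\frac{Br_\pm(1,x)}Y\Big),\qquad h_Y(v):=\int_\R w(tv^2)\,\eta\Big(\frac1{|t|Y}\Big)\dd t.$$
We have $h_Y(v)\ll|v|^{-2}$, and $h_Y(v)=0$ unless $|v|^2\ll Y$. Also $h_Y(v)$ is independent of $Y$ when $|v|^2/Y$ is small enough. Put
$$\Sigma_\xi(Y):=\frac12\sum_{\substack{v\text{ primitive}\\ [v]=\xi}}h_Y(v),\qquad\CL(\lambda;Y):=\frac1L\sum_\pm\sum_{\xi:\,\lambda\in\ell_\xi^\pm}\Sigma_\xi(Y).$$

\begin{lemma}\label{le:lines}
Assume \eqref{eq:chart}. For $Y\geqslant1$,
$$\sum_\lambda\big|\CT(\lambda;Y)-B\CL(\lambda;Y)\big|\ll LY+N\log(2Y).$$
\end{lemma}

\begin{proof}
Fix a sign and a primitive $v$. On the corresponding line the summand of $\CT$ is $\widetilde w(x/B)$, where
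$$\widetilde w(y):=w(y)\,\eta\Big(\frac{v_1^2}{Y|a(y)|}\Big)$$
has gradient bounded uniformly in $v$ and $Y$. If it is non-zero somewhere on the line, then $v_1^2\ll Y$, and $v_2/v_1=s\mp N/2a$ is bounded. Thus $|v|^2\ll Y$.

Parametrise the line by $u=u_0+Btv$, with $u_0$ perpendicular to $v$ and $|u_0|=N/|v|$. Then $x/B=tv^2+O(N/B)$. In each of the $L$ classes met by the line, the integral points correspond to a progression of values of $t$ with difference $L/B$. As a function of $t$, the summand has total variation $O(1)$ and is supported in an interval of length $O(|v|^{-2})$. The sum over the progression is therefore
$$\frac BL\int_\R\widetilde w(x/B)\dd t+O(1)=\frac BLh_Y(v)+O\Big(1+\frac N{L|v|^2}\Big).$$
Now sum over the $L$ classes and over $v$ up to sign.
\end{proof}

The next lemma does not require \eqref{eq:chart}.

\begin{lemma}\label{le:lattice}
There are numbers $\beta(\lambda)$, independent of $Y$, such that for $Y\geqslant1$,
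$$\sum_\lambda\big|\CL(\lambda;Y)-\CI(w)\Sing(\lambda)\log Y-\beta(\lambda)\big|\ll(LY)^\eps(L/Y)^{1/2}.$$
\end{lemma}

\begin{proof}
Put $V=Y^{1/2}$. We have $Y\partial_Yh_Y(v)=V^{-2}H(v/V)$, where
$$H(v):=-\int_\R w(tv^2)\,\eta'(|t|^{-1})\frac{\mathrm dt}{|t|}$$
is smooth with compact support in $\R^2\setminus\{0\}$. Moreover
$$\int_{\R^2}H=\int_{\R^2}\big(w(v^2)+w(-v^2)\big)\dd v=2\CI(w).$$
For a lattice $\Lambda\subset\R^2$ with shortest non-zero length $\min\Lambda$, and every $T>0$,
\begin{equation}\label{eq:latticecount}
\sum_{v\in\Lambda}H(v/T)=\frac{2\CI(w)T^2}{\det\Lambda}+O\Big(\frac T{\min\Lambda}\Big).
\end{equation}
This is standard for $T\gg\min\Lambda$. For smaller $T$ the sum vanishes and the main term is absorbed by the error.

For $\xi=[v]\in\PP_q$ let $\Lambda_\xi=\Z v+q\Z^2$, a lattice of determinant $q$. A vector $v'$ with $\gcd(v',q)=f$ lies in $O(fq^\eps)$ of these lattices, since it determines $\xi$ modulo $q/f$. By Minkowski's theorem,
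\begin{equation}\label{eq:minima}
\sum_{\xi\in\PP_q}\frac1{\min\Lambda_\xi}\ll q^\eps\sum_{f\mid q}f\sum_{\substack{0<|v'|\ll q^{1/2}\\f\mid v'}}\frac1{|v'|}\ll q^{1/2+\eps}.
\end{equation}

We detect the primitive vectors of $\Lambda_\xi$, for $\xi\in\PP_L$, by M\"obius inversion over $d\ll V$. The condition $dv'\in\Lambda_\xi$ means that $v'$ lies in the lattice of $\xi$ modulo $L/\gcd(d,L)$. By \eqref{eq:minima}, the errors from \eqref{eq:latticecount}, summed over $\xi$ and $d$, are
$$\ll\sum_{d\ll V}\frac Vd\gcd(d,L)^{1/2}L^{1/2+\eps}\ll(LV)^\eps VL^{1/2}.$$
Completing the sum over $d$ in the main terms costs $O(VL^\eps)$ in total, and
$$\frac1L\sum_{d\geqslant1}\frac{\mu(d)\gcd(d,L)}{d^2}=\frac6{\pi^2\#\PP_L}.$$
Hence
$$\sum_\xi\Big|Y\Sigma_\xi'(Y)-\frac{6\,\CI(w)}{\pi^2\#\PP_L}\Big|\ll(LY)^\eps(L/Y)^{1/2}.$$
Integrate against $\mathrm dY/Y$ from $Y$ to infinity. This gives constants $\beta_\xi$ for which the same bound holds for the sum over $\xi$ of
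$$\Big|\Sigma_\xi(Y)-\frac{6\,\CI(w)}{\pi^2\#\PP_L}\log Y-\beta_\xi\Big|.$$
The lemma follows from \eqref{eq:sing} and $\#\ell_\xi^\pm=L$.
\end{proof}

\section{Averaging along horocycles}

In this section either $W_m$ is not split, or we are in the setting of \S\ref{se:lines}.

\subsection{The spectral gap}
Let $\mathcal H_L$ be the space of functions $\Phi$ on $G\times W_m(\Z/L\Z)$ with $\Phi(\gamma g,\gamma\lambda)=\Phi(g,\lambda)$ for $\gamma\in\Gamma$ and
$$\|\Phi\|^2:=\int_{\Gamma\backslash G}\sum_\lambda|\Phi(g,\lambda)|^2\dd g<\infty.$$
Right translation gives a unitary representation $\pi$ of $G$ on $\mathcal H_L$. It is the direct sum, over the $\Gamma$-orbits of classes, of the spaces $L^2(\Gamma_\lambda\backslash G)$. Each stabiliser $\Gamma_\lambda$ is a congruence subgroup. The projection onto the invariant vectors is
\begin{equation}\label{eq:mean}
\overline\Phi(\lambda)=\frac1{\#(\Gamma\lambda)}\int_{\Gamma\backslash G}\sum_{\lambda'\in\Gamma\lambda}\Phi(g,\lambda')\dd g.
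\end{equation}

By Kim--Sarnak \cite{KS} and the Jacquet--Langlands correspondence, the non-zero Laplace spectrum of $\Gamma_\lambda$ lies in $[\frac14-(\frac7{64})^2,\infty)$. Put
$$n_t(a,b,c):=(a,\,b+2at,\,c+bt+at^2),\qquad d_K(a,b,c):=(Ka,\,b,\,c/K).$$
The resulting decay of matrix coefficients (see \cite[\S9.1]{Venkatesh}) reads as follows. If $\Phi,\Psi\in\mathcal H_L$ are smooth vectors with $\overline\Phi=0$, then
\begin{equation}\label{eq:decay}
\langle\pi(n_t)\Phi,\Psi\rangle\ll(1+|t|)^{-25/32+\eps}\CS(\Phi)\CS(\Psi).
\end{equation}
Here $\CS$ is an $L^2$ Sobolev norm of fixed order, and the implied constant is independent of $m$ and $L$.

\subsection{From height $X$ to height $B$}
To $g\in G$ and $x\in W_m(\Z)$ with $a(g^{-1}x)\neq0$ we attach the point
$$P(g,x):=\big(a(g^{-1}x),\,s(g^{-1}x),\,\rho_+,\,\rho_-\big),$$
where $\rho_\pm:=\log r_\pm(g,x)$ in the split case and $\rho_\pm:=0$ otherwise. Then $P(\gamma g,\gamma x)=P(g,x)$ for $\gamma\in\Gamma$.

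Let $X\geqslant|m|^{1/2}$ and let $Z\subset\R^2$ be closed. A smooth function $f(a,s,\rho_+,\rho_-)$ is \emph{adapted to $(X,Z)$} if it is supported in $\CD(X)\times Z$, and it and each of its iterated derivatives under $a\partial_a$, $\partial_s$, $\partial_{\rho_\pm}$ is $O(1)$. We put
$$\Phi_f(g,\lambda):=\sum_{\substack{x\in W_m(\Z)\\x\equiv\lambda\bmod L}}f(P(g,x)),$$
omitting the terms with $a(g^{-1}x)=0$. The Lie algebra of $G$ acts on $\Phi_f$ by applying to $f$ linear combinations of the vector fields
$$\partial_s,\qquad a\partial_a-s\partial_s,\qquad2as\,\partial_a-\Big(s^2+\frac m{4a^2}\Big)\partial_s-\frac Na(\partial_{\rho_+}-\partial_{\rho_-}),$$
where the last term is absent in the non-split case. Since $X\geqslant|m|^{1/2}$, these preserve adaptedness.

Let $\CE(X,Z)$ be the integral over $g\in\Gamma\backslash G$ of the number of pairs $x\equiv y\bmod L$ in $W_m(\Z)$ with $P(g,x),P(g,y)\in\CD(X)\times Z$. On expanding the square, we see that
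\begin{equation}\label{eq:sobolev}
\CS(\Phi_f)^2\ll\CE(X,Z)\qquad\text{for $f$ adapted to $(X,Z)$}.
\end{equation}

\begin{proposition}\label{prop:transfer}
Let $|m|^{1/2}\leqslant X\leqslant B$ and $K=B/X$. Suppose that $f$ is adapted to $(B,Z)$ and that $\CE(X,Z)<\infty$. Then
$$\sum_\lambda\big|\Phi_f(1,\lambda)-\overline{\Phi_f}(\lambda)\big|^2\ll K^{2-25/32+\eps}\,\CE(X,Z).$$
\end{proposition}

\begin{proof}
Fix a smooth $\psi$ supported in $[-1,1]$ with integral $1$, and put
$$f_t(a,s,\rho_+,\rho_-):=f(Ka,\,t+s/K,\,\rho_+,\rho_-)\,\psi(s).$$
This function is adapted to $(X,Z)$ uniformly in $t$, and it vanishes unless $|t|\leqslant C+1$. If $P(g,x)=(a,s,\rho_+,\rho_-)$, then
$$P(gn_td_K,x)=\big(a/K,\,K(s-t),\,\rho_+,\,\rho_-\big).$$
Therefore $f_t(P(gn_td_K,x))=f(P(g,x))\,\psi(K(s-t))$, and integration in $t$ gives the exact identity
$$\Phi_f=K\int_\R\pi(n_td_K)\Phi_{f_t}\dd t.$$
In particular $\Phi_f\in\mathcal H_L$. Subtract the invariant parts and take norms. Since $d_K^{-1}n_td_K=n_{Kt}$, the bounds \eqref{eq:decay} and \eqref{eq:sobolev} yield
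\begin{align*}
\|\Phi_f-\overline{\Phi_f}\|^2&\ll K^2\,\CE(X,Z)\iint_{|t|,|t'|\leqslant C+1}(1+K|t-t'|)^{-25/32+\eps}\dd t\dd t'\\
&\ll K^{2-25/32+\eps}\,\CE(X,Z).
\end{align*}
Each Lie derivative of $\Phi_f$ has the form $\Phi_{f'}$ with $f'$ adapted to $(B,Z)$, and has no invariant part. So it satisfies the same bound. Finally apply Sobolev's inequality, for each $\lambda$, on a fixed neighbourhood of $1\in G$ that injects into $\Gamma\backslash G$, and sum over $\lambda$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm:nonsplit}}
Take $X=L^2+|m|^{1/2}$, so that $K=R$, and take $Z=\R^2$. Let
$$A(g):=\#\big(W_m(\Z)\cap g\CD(X)\big),\qquad I:=\int_{\Gamma\backslash G}A(g)\dd g.$$
There are finitely many $\Gamma$-orbits on $W_m(\Z)$. The stabiliser of a point $x$ is an anisotropic torus over $\Q$, so $\Gamma_x\backslash G_x$ is compact. Hence $I<\infty$. By \eqref{eq:degenerate} the only degenerate pairs are $(x,\pm x)$. Cauchy's inequality and Proposition \ref{prop:pairs} with modulus $1$ give
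$$I^2\leqslant\int_{\Gamma\backslash G}A(g)^2\dd g\leqslant2I+O(X^{2+\eps}),$$
so $I\ll X^{1+\eps}$. The same proposition with modulus $L$ now gives
$$\CE(X,Z)\leqslant2I+O(X^{2+\eps}L^{-2})\ll X^{2+\eps}L^{-2}.$$
The function $f=w(\cdot/B)$ on $W_m(\R)$ is adapted to $(B,Z)$, and $\Phi_f(1,\lambda)=\CN(\lambda)$. So Proposition \ref{prop:transfer} proves the theorem with $\overline{\Phi_f}(\lambda)$ in place of $\CM(\lambda)$.

It remains to see that these are equal. Unfolding \eqref{eq:mean} gives
$$\overline{\Phi_f}(\lambda)=\sum_{W^\circ}c(W^\circ)\int_{W^\circ}w(x/B)\dd\mu_m(x),$$
where $W^\circ$ runs over the components of $W_m(\R)$, and $c(W^\circ)$ does not depend on $w$ or $B$. The quantity $\CM(\lambda)$ has the same shape, with constants $c'(W^\circ)$.

Fix $m,L,\lambda$ and let $B\to\infty$. We have shown that $\CN(\lambda)=\overline{\Phi_f}(\lambda)+o(B)$ for every weight. Approximate dyadic shells by weights, and sum. It follows that the class $\lambda$ has
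$$(c(W^\circ)+o(1))\,\mu_m\{x\in W^\circ:|x|\leqslant B\}$$
integral points on $W^\circ$ of norm at most $B$. Borovoi and Rudnick \cite[Theorem 5.3 and \S6.4]{BR} prove this same asymptotic formula with $c'(W^\circ)$. Thus $c=c'$. \qed

\subsection{Proof of Theorem \ref{thm:split}}
We work in the setting of \S\ref{se:lines}. For $1\leqslant K\leqslant R$ put
$$X=B/K\geqslant L^2+N,\qquad Y=KL,\qquad\sigma=Y/B=L/X.$$
Write $\eta_\pm=\eta(r_\pm/\sigma)$, and let
$$f_1:=w(\cdot/B)(1-\eta_+)(1-\eta_-),\qquad f_2:=w(\cdot/B)\,\eta_+\eta_-.$$
Since $1=\eta_++\eta_-+(1-\eta_+)(1-\eta_-)-\eta_+\eta_-$, we have
\begin{equation}\label{eq:decomposition}
\CN(\lambda)=\CT(\lambda;Y)+\Phi_{f_1}(1,\lambda)-\Phi_{f_2}(1,\lambda).
\end{equation}

By \eqref{eq:factor}, the $\Gamma$-orbits on $W_m(\Z)$ are represented by $x_j=(0,N,j)$ for $1\leqslant j\leqslant N$, and the stabilisers are trivial. Put $q_j=\gcd(j,N)$. The stabiliser of $x_j$ in $G$ is a split torus, which acts simply transitively on the values of $\rho_+$. So $(g^{-1}x_j,\rho_+)$ are coordinates on $G$ outside a null set, and in them
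\begin{equation}\label{eq:haar}
\mathrm dg=\frac{c_0}N\dd\mu_m\dd\rho_+,\qquad\rho_++\rho_-=-2\log q_j.
\end{equation}
Here $c_0$ is absolute, because dilation by $N$ takes $W_1$ to $W_m$ and multiplies $\mathrm da\dd s$ by $N$.

\subsubsection{The contribution of $f_1$}
This function is adapted to $(B,Z)$ with $Z=[\log\sigma,\infty)^2$. On $Z$, the second formula in \eqref{eq:haar} confines $\rho_+$ to an interval of length $O(\log2X)$. So the number of $x$ with $P(g,x)\in\CD(X)\times Z$ has integral $O(X\log2X)$ over $\Gamma\backslash G$.

Fix such an $x$. By \eqref{eq:degenerate}, a degenerate partner is $y=\pm x+ke$, with $k\in\Z$ and $e\in\{e_+(x),e_-(x)\}$. We have $|a(g^{-1}e)|\gg\sigma X$, so $g^{-1}y\in\CD(X)$ forces $|k|\ll1/\sigma$. As $e$ is primitive, the congruence $y\equiv x\bmod L$ leaves at most one class for $k$ modulo $L$. The number of partners is thus $O(1+1/\sigma L)=O(X/L^2)$. With Proposition \ref{prop:pairs}, this gives $\CE(X,Z)\ll X^{2+\eps}L^{-2}$. Proposition \ref{prop:transfer}, Cauchy's inequality and \eqref{eq:classes} now give
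\begin{equation}\label{eq:f1}
\sum_\lambda\big|\Phi_{f_1}(1,\lambda)-\overline{\Phi_{f_1}}(\lambda)\big|\ll B^{1+\eps}K^{-25/64}.
\end{equation}

\subsubsection{The contribution of $f_2$}
By \eqref{eq:product}, only points with $\gcd(x)\geqslant1/2\sigma$ contribute. Since $\gcd(x)$ divides $N$, the bound \eqref{eq:trivial} shows that $O(B^{1+\eps}\sigma)$ of them have height $O(B)$. Likewise only $O(N^{1+\eps}\sigma)$ of the $x_j$ contribute to the mean \eqref{eq:mean}, each with $\rho_+$ in an interval of length $O(\log2B)$. Therefore
\begin{equation}\label{eq:f2}
\sum_\lambda\Big(|\Phi_{f_2}(1,\lambda)|+|\overline{\Phi_{f_2}}(\lambda)|\Big)\ll B^{1+\eps}\sigma\ll B^{1+\eps}K/R.
\end{equation}

\subsubsection{The mean value}
We have $f_1-f_2=w(\cdot/B)(1-\eta_+-\eta_-)$. On the orbit of $x_j$,
$$\int_\R(1-\eta_+-\eta_-)\dd\rho_+=2\log\frac1{\sigma q_j}+c_\eta,$$
with a constant $c_\eta$ depending only on $\eta$. Also $\int w(x/B)\dd\mu_m=B\CI(w)+O(N^2/B)$. Define
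$$\big(\alpha'(\lambda),\beta'(\lambda)\big):=\frac{c_0\,\CI(w)}{N\,\#(\Gamma\lambda)}\sum_{\substack{1\leqslant j\leqslant N\\x_j\bmod L\,\in\,\Gamma\lambda}}\big(2,\ c_\eta-2\log q_j\big).$$
Then \eqref{eq:mean} and \eqref{eq:haar} give
\begin{equation}\label{eq:splitmean}
\sum_\lambda\Big|\overline{\Phi_{f_1}}(\lambda)-\overline{\Phi_{f_2}}(\lambda)-B\big(\alpha'(\lambda)\log(B/Y)+\beta'(\lambda)\big)\Big|\ll B^{1+\eps}/R.
\end{equation}
The function $\beta'$ is $\Gamma$-invariant. With $\Lambda$ denoting von Mangoldt's function,
\begin{equation}\label{eq:betaprime}
\sum_\lambda|\beta'(\lambda)|\ll1+\frac1N\sum_{j\leqslant N}\log q_j=1+\sum_{d\mid N}\frac{\Lambda(d)}d\ll\log\log(10N).
\end{equation}

\subsubsection{Completion of the proof}
Write $\alpha(\lambda)=\CI(w)\Sing(\lambda)$. Insert Lemmas \ref{le:lines} and \ref{le:lattice} and the estimates \eqref{eq:f1}--\eqref{eq:splitmean} into \eqref{eq:decomposition}. Since $LY+N\leqslant BK/R$ and $L/Y=1/K$, we get
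\begin{multline*}
\sum_\lambda\Big|\CN(\lambda)-B\big(\alpha(\lambda)\log Y+\alpha'(\lambda)\log(B/Y)+\beta(\lambda)+\beta'(\lambda)\big)\Big|\\
\ll B^{1+\eps}\big(K^{-25/64}+K/R\big).
\end{multline*}
Fix $m$ and $L$ for a moment, take $K=R^\kappa$ with $0<\kappa<1$, and let $B\to\infty$. Then $\CN(\lambda)/(B\log B)$ tends to $\kappa\alpha(\lambda)+(1-\kappa)\alpha'(\lambda)$. The limit cannot depend on $\kappa$, so $\alpha'=\alpha$. The choice $K=R^{2/3}$ now proves the theorem, with
\begin{equation}\label{eq:secondary}
\mathfrak a(\lambda)=\beta(\lambda)+\beta'(\lambda).
\end{equation}
Both $\beta$ and $\beta'$ are linear in $w$ and compatible with the action of $\Gamma$. So \eqref{eq:betaprime} and \eqref{eq:secondary} remain valid without \eqref{eq:chart}. \qed

\subsection{Proof of Corollary \ref{cor:typical}}
For $p\nmid\Omega$, the form $F$ is a unit multiple of $F_0$ over $\Z_p$, with spin group $\mathrm{SL}_2(\Z_p)$. If also $p\nmid m$, this group is transitive on $W_m(\Z_p)$, because a binary form of unit discriminant represents $1$. Hence $\CM(\lambda)$, or $\Sing(\lambda)$ in the split case, is the same for all classes. The number of classes is $n=L^2\prod_{p\mid L}(1\pm1/p)$.

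\subsubsection{The non-split case}
By Theorem \ref{thm:nonsplit} and Chebyshev's inequality, it suffices to show that $n\CM(\lambda)\gg B^{1-\eps}$. Let $x_0\in W_m(\Z)$ be primitive. Then $\delta=2$ on $Gx_0\times\prod_p\mathrm{Spin}_F(\Z_p)x_0$. The real factor contributes $\gg B$, by the assumption on $w$ and since $m=o(B^2)$.

For $p\nmid m\Omega$ the $p$-adic orbit has measure $1+\chi(p)/p$. For $p\mid m$ with $p\nmid\Omega$, the primitive points form two orbits, distinguished by the square class of the units that the binary form represents. Each has measure $(1-p^{-2})/2$. For $p\mid\Omega$, the orbit map at any non-zero vector is a submersion onto its level set of $F$. By compactness of the set of primitive vectors, the orbit contains a neighbourhood of $x_0$ in $W_m(\Z_p)$ of fixed radius, so it has measure $\gg1$.

Thus $n\CM(\lambda)\gg B|m|^{-\eps}L(1,\chi)$, and Siegel's theorem gives the claim.

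\subsubsection{The split case}
Use Lemma \ref{le:model}, and apply \S\ref{se:lines} with modulus $ML$. From now on $\CL$, $\alpha$ and $\beta'$ at $\lambda$ denote the sums of these quantities over the classes modulo $ML$ that make up $\iota(\lambda+L\Z^3)$.

The principal congruence subgroup $\Gamma(M)$ preserves $\iota\Z^3$ and permutes the classes $\lambda$ transitively. So $\beta'(\lambda)$ is independent of $\lambda$, and \eqref{eq:betaprime} gives $n\beta'(\lambda)\ll\log\log B$. By \eqref{eq:sing} with modulus $M$, the number $n\alpha(\lambda)$ takes only finitely many values as $m$ varies. It is positive, since there is an integral point. Hence $n\alpha(\lambda)\asymp1$.

Fix a small $\kappa>0$, and put $Y_0=LB^\kappa$ and $Y_1=LB^{-\kappa}$. Theorem \ref{thm:split}, \eqref{eq:secondary} and Lemma \ref{le:lattice} give
$$\sum_\lambda\Big|\frac{\CN(\lambda)}B-\CL(\lambda;Y_0)-\alpha(\lambda)\log\frac B{Y_0}-\beta'(\lambda)\Big|=o(1).$$
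By the properties of $h_Y$,
$$\sum_\lambda\big|\CL(\lambda;Y_0)-\CL(\lambda;Y_1)\big|\ll\sum_{Y_1\ll|v|^2\ll Y_0}|v|^{-2}\ll1+\kappa\log B.$$
It follows that
$$\sum_\lambda\Big|\frac{\CN(\lambda)}B-\CL(\lambda;Y_1)-\alpha(\lambda)\log\frac BL\Big|\ll\kappa\log B+\log\log B.$$
Only $O(Y_1)$ lines enter $\CL(\cdot\,;Y_1)$, so it vanishes outside $O(LY_1)=o(n)$ classes. Finally $\log(B/L)\geqslant\frac12\log B$, and $\kappa$ is arbitrary. Markov's inequality completes the proof. \qed

\appendix
\section{Lifting every class}

We prove Theorem \ref{thm:every}. As in the familiar way of lifting from $\mathrm{SL}_2(\Z/L\Z)$, we first find a suitable short vector and then correct by a unipotent element. Constants may now depend on $m$.

\begin{lemma}\label{le:short}
Fix $M\geqslant1$, $0<\kappa<\frac14$, and an integral binary form $f$ of discriminant $D\neq0$. Let $L$ be large and coprime to $2DM$, and let $a_0$ be coprime to $L$. Then there is a primitive $v\equiv(1,0)\bmod M$ with $f(v)\equiv a_0\bmod L$ and $|v|\ll V:=L^{3/4+\kappa}$.
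\end{lemma}

\begin{proof}
For $k\in\Z^2$ let $S(k)$ be the sum of $\exp(2\pi i\,k\cdot v/L)$ over the solutions of $f(v)\equiv a_0\bmod L$. Then $S(0)=L\prod_{p\mid L}(1-(\frac Dp)/p)$ for every unit $a_0$. Detect the congruence by additive characters and evaluate the Gauss sums. This expresses $S(k)$ as a sum over $d\mid\gcd(k,L)$ of $\pm d$ times a Kloosterman sum modulo $L/d$ with one argument $-a_0$. By Weil's bound, $S(k)\ll L^{1/2+\eps}\gcd(k,L)^{1/2}$.

Fix $\phi\in C_c^\infty(\R^2)$, non-negative with integral $1$. Let $A_e$ be the sum of $\phi(v/V)$ over all $v\in e\Z^2$ satisfying the two congruences. It vanishes unless $\gcd(e,LM)=1$, and then Poisson summation gives
$$A_e=\frac{V^2S(0)}{e^2M^2L^2}+O(L^{1/2+\eps}).$$
Hence $\sum_{e\leqslant L^\kappa}\mu(e)A_e\gg L^{1/2+2\kappa-\eps}$.

For $L^\kappa<e\ll V$, write $f(v)=e^2h\neq0$. Each such value comes from $O(L^\eps)$ vectors $v$. If $e\leqslant V^{2/3}$, there are $O(1+V^2/e^2L)$ choices of $h$. If $e>V^{2/3}$, then $|h|\ll V^{2/3}$, and each $h$ allows $O(L^\eps)$ values of $e$. Thus
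$$\sum_{e>L^\kappa}A_e\ll L^\eps\big(V^2L^{-1-\kappa}+V^{2/3}\big)\ll L^{1/2+\kappa+\eps}.$$
So $\sum_e\mu(e)A_e>0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Take $x_0\in W_m(\Z)$ and apply Lemma \ref{le:model}. Then $f=\iota x_0$ is a binary form of discriminant $D=c_Fm$, and $h=\iota\lambda$ is a binary form modulo $L$ of the same discriminant. Since $\Gamma(M)$ preserves $\iota\Z^3$, we need a small form in $\Gamma(M)f$ congruent to $h$. This group is transitive on the classes, so we may suppose that $L$ is large.

For each $p\mid L$, the polynomial $h(1,MT)$ has at most two roots modulo $p$, and $p\geqslant3$. By inclusion--exclusion, $h(1,Mj)$ is coprime to $L$ for some $j\ll L^\eps$. At the cost of a factor $L^\eps$ in the height, we may thus assume that the first coefficient $a_0$ of $h$ is a unit.

Take $v$ from Lemma \ref{le:short}, and choose $v'\equiv(0,1)\bmod M$ with $\det(v,v')=1$ and $|v'|\ll|v|$. The forms
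$$f\big(T_1v+T_2(v'+Mtv)\big),\qquad0\leqslant t<L,$$
lie in $\Gamma(M)f$ and have first coefficient $a_0$ modulo $L$. Their middle coefficients run through all residues, because $2a_0M$ is a unit. The discriminant determines the last coefficient, so one of them is congruent to $h$. Its height is $\ll L^2|v|^2\ll L^{7/2+2\kappa}$.
\end{proof}

\begin{remark*}
For $b^2-4ac=N^2$ and a prime $L\nmid2N$, the optimal bound $O(L^2+N)$ holds for every class. Indeed $\lambda$ lies on some $\ell_\xi^+$. For $L$ large, a shortest vector $v$ of $\Lambda_\xi$ is primitive, and $|v|^2\ll L$. The parametrisation in the proof of Lemma \ref{le:lines} gives a point of the class on this line with height $O(N+L|v|^2)$.
\end{remark*}

\end{document}
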